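\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ends}{\mathsf{ends}}
\newcommand{\Repair}{\mathsf{repair}}
\newcommand{\eps}{\varepsilon}

\title{Reusing Tours for Near-Optimal Asymmetric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In reoptimization, an algorithm receives an optimal solution to one instance and must solve a slightly different one. For the asymmetric traveling salesman problem, the best ratio known in this model has been $2$. We give a polynomial-time approximation scheme that handles any constant number of vertex insertions, vertex deletions, and cost changes. It also yields the first approximation scheme for reoptimizing shortest common superstring. Our scheme runs in time $n^{2^{O(1/\eps)}}$, and we show that time $n^{2^{o(1/\eps)}}$ is impossible unless 3SAT can be solved in time $2^{n^{o(1)}}$.
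\end{abstract}

\section{Introduction}

The asymmetric traveling salesman problem (ATSP) asks for a cheapest tour through $n$ points whose distances obey the triangle inequality but may depend on the direction of travel. It models routing on one-way roads, sequencing jobs with setup times, and assembling strings from overlapping fragments.

Solved from scratch, the problem has no approximation scheme unless $\mathrm{P}=\mathrm{NP}$ \citep{PY93}. The first constant ratio is due to \citet{STV20}, and the best one we know of is about $12.26$ \citep{HY26}. Often, though, an instance is close to one that has already been solved: a customer is added, or a job is cancelled. Solving the new instance with the old solution in hand is called \textbf{reoptimization}.

Reoptimization of tours has been studied since the work of \citet{ABS03}. For ATSP, patching the old tour around an inserted or deleted vertex gives ratio $2$; see the survey by \citet{ABE11}. To our knowledge, this ratio has not been improved, and no constant ratio above $1$ has been ruled out. This leaves a basic question: how close to the new optimum can an old optimal tour take us?

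We show that it takes us arbitrarily close. The old tour is usually infeasible for the new instance, and a good new tour may have to abandon many of its arcs. Our algorithm cuts the old tour into pieces, repairs each piece so that it starts and ends where a new tour needs it to, and joins the results.

\subsection{Our contributions}

Let $(V,d)$ be the old instance and $(V',d')$ the new one, with optimal costs $\OPT$ and $\OPT'$, and let $n=|V\cup V'|$. The instances are \textbf{$k$-close} if $d$ and $d'$ agree on a given set $U\subseteq V\cap V'$ with $|V\setminus U|\le k$ and $|V'\setminus U|\le k$. Inserting a vertex, deleting a vertex, or changing any distances to and from one vertex gives $k=1$. As usual, both instances satisfy the triangle inequality.

\medskip
\noindent\textbf{An approximation scheme from an old tour\quad}
Our main result is the following. The old tour need not be optimal, and the algorithm is not told how far from optimal it is.

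\begin{thm}\label{thm:main}
Let $(V,d)$ and $(V',d')$ be $k$-close, let $T$ be a tour of $(V,d)$ of cost $\OPT+\Delta$, and let $\eps\in(0,1]$. Algorithm~\ref{alg:main} finds a tour of $(V',d')$ of cost at most $(1+\eps)(\OPT'+\Delta)$ using $n^{k^{O(1)}2^{O(1/\eps)}}$ arithmetic operations.
\end{thm}

For $\Delta=0$ and constant $k$, this is a polynomial-time approximation scheme. If vertices are only inserted, then $\OPT\le\OPT'$, so an $\alpha$-approximate old tour gives a $(1+\eps)\alpha$-approximate new one. Symmetric TSP is a special case.

\medskip
\noindent\textbf{Shortest common superstring\quad}
A set of strings is \emph{substring-free} if no member is a substring of another.

\begin{corollary}\label{cor:scs}
Let $\Sigma$ and $\Sigma'$ be substring-free sets of strings that differ in a constant number of members. For every fixed $\eps>0$, given a shortest superstring of $\Sigma$, one can find a $(1+\eps)$-approximate shortest superstring of $\Sigma'$ in polynomial time.
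\end{corollary}

\noindent\textbf{A matching lower bound\quad}
The exponent $2^{O(1/\eps)}$ cannot be improved to $2^{o(1/\eps)}$.

\begin{thm}\label{thm:hard}
There is a constant $c>0$ such that, given an optimal old tour, it is NP-hard to approximate the new optimum within $1+c/\log n$. This holds for each of four modifications: inserting one vertex, deleting one vertex, increasing one distance, and decreasing one distance. Hence no scheme runs in time $n^{2^{o(1/\eps)}}$ unless 3SAT can be solved in time $2^{n^{o(1)}}$.
\end{thm}

\subsection{Related work}

For symmetric TSP, \citet{ABS03} proved that reoptimization is NP-hard and obtained ratio $3/2$ for inserting or deleting a vertex. \citet{AEMP09} reached $4/3$ for insertion. For changing one edge cost, \citet{BFH07} obtained $7/5$ and \citet{BH09} obtained $4/3$.

For superstrings, \citet{BBK11} obtained ratios tending to $8/5$ for adding a string and $13/7$ for removing one. Their algorithms call a superstring approximation, so they benefit from the recent $2$-approximation of \citet{OAI26}, but their guarantees stay bounded away from $1$. \citet{Bilo18} gave approximation schemes for Steiner tree reoptimization. Like him, we use the optimality of the old solution by exchanging parts of it with a new optimum. A different way to exploit prior knowledge is to predict the edges of the new optimum, as \citet{EGPV26} do for symmetric TSP. Their guarantee depends on the cost of the mispredicted edges.

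The closest work in technique is the recent reduction of \citet{Li26} from the path version of ATSP to ATSP. It follows earlier dynamic programs that guess the edges of an optimum in small cuts \citep{BCK07,TVZ22}. Li runs a dynamic program over unions of a few intervals of a known path and charges each part its number of fragments times its diameter. The analysis splits parts along distance levels while keeping the number of fragments constant. Our algorithm has the same architecture, Theorem~\ref{thm:decomp} is a decomposition of the same kind, and Lemma~\ref{lem:cores} uses the same splitting steps. Li solves the parts with an ATSP approximation algorithm and so inherits its ratio. The new ingredients here are the exchange that lets one old tour solve all parts at once, the cluster growing that gives the exponent $2^{O(1/\eps)}$, and the proof that this exponent is needed.

Our cluster growing combines two known ideas. One is the laminar dual of the ATSP relaxation, with paths that cross each set at most once in each direction \citep{STV20}. The other is growing balls at a rate proportional to their size, as in the ball construction of \citet{Jer99} and \citet{San98}. The only outside result our proofs use is the hardness of bounded-occurrence 3SAT (Proposition~\ref{prop:feige}).

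\subsection{Organization and preliminaries}

Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:scs} from a decomposition theorem. Section~\ref{sec:decomp} proves that theorem, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\medskip
\noindent\textbf{Tours and path covers\quad}
Distances are nonnegative, with $d(u,u)=0$ and $d(u,v)\le d(u,z)+d(z,v)$. A \textbf{tour} is a directed cycle through all vertices. We write $d(Q)$ for the total cost of a set of arcs $Q$, and $\diam(W)=\max_{u,v\in W}d(u,v)$. By moving one vertex out of $U$ and increasing $k$ by one, we may assume that $U\ne V$ and $U\ne V'$. We also assume $U\neq\emptyset$, since otherwise we can try all tours.

A \textbf{path cover} of a nonempty set $W\subseteq U$ is a set of vertex-disjoint directed paths whose vertex set is $W$. A path may be a single vertex. For a path cover $Q$, let $\Ends(Q)$ be the set of pairs (first vertex, last vertex) of its paths. We call such a set an \textbf{interface} of $W$. The arcs of $T$ inside $W$ form a path cover $T[W]$. Replacing $T[W]$ by any path cover of $W$ with the same interface gives another tour.

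\medskip
\noindent\textbf{The two tours\quad}
For the analysis, fix an optimal tour $P$ of $(V',d')$. Let $H$ be the directed multigraph on $U$ with the arcs of $T[U]$ and of $P[U]$, where a common arc appears twice. For disjoint $X,Y\subseteq U$, let $h(X,Y)$ be the number of arcs of $H$ from $X$ to $Y$.

For $W\subseteq U$, let $q(W)$ be the total number of paths in $T[W]$ and $P[W]$. This is also the number of arcs of the two tours that leave $W$, and the number that enter $W$. Thus $q(U)\le 2k$, and for disjoint $X,Y\subseteq U$,
\begin{align}
q(X)+q(Y)&=q(X\cup Y)+h(X,Y)+h(Y,X),\label{eq:sum}\\
\max\{q(X),q(Y)\}&\le q(X\cup Y)+h(X,Y).\label{eq:cut}
\end{align}
For \eqref{eq:cut}, count the arcs that leave $X$ and the arcs that enter $Y$.

A \textbf{hierarchy} is a rooted binary tree of nonempty sets whose root is $U$ and in which each internal set is the disjoint union of its two children. Its leaves partition $U$. Its \textbf{width} is the largest value of $q$ on any of its sets.

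\section{Warm-start Asymmetric TSP}\label{sec:alg}

The basic step of the algorithm turns a path cover with the wrong interface into one with a prescribed interface.

\begin{lemma}\label{lem:repair}
Let $Q$ be a path cover of $W$ with $a$ paths, and let $I$ be an interface of $W$. In polynomial time one can find a path cover $\Repair(Q,I)$ of $W$ with interface $I$ such that
\[
d(\Repair(Q,I))-d(Q)\le\min\Big\{(a+|I|)\,\diam(W),\ \ (a+1)\,\diam(W)+\sum_{(s,t)\in I}d(s,t)\Big\}.
\]
\end{lemma}
\begin{proof}
If every pair in $I$ has $s=t$, then these vertices are all of $W$, and they form a cover of cost $0$. Otherwise fix $(s_1,t_1)\in I$ with $s_1\ne t_1$. Start at $s_1$, follow the paths of $Q$ one after another, and finish at $t_1$. This uses $a+1$ connections, each of cost at most $\diam(W)$. Then shortcut every intermediate visit to a vertex that occurs in $I$. For each other pair $(s,t)\in I$, use the arc $(s,t)$, or the single vertex if $s=t$. Both bounds follow.
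\end{proof}

Algorithm~\ref{alg:main} combines repaired pieces by dynamic programming. Its parameters are
\begin{equation}\label{eq:param}
J=\lceil 40/\eps\rceil,\qquad \beta=40k^23^J,\qquad \kappa=25(2k+2\beta^2)^2 .
\end{equation}
A \textbf{state} is a pair $(W,I)$, where $W\subseteq U$ is nonempty, $T[W]$ has at most $\kappa$ paths, and $I$ is an interface of $W$ with $|I|\le\kappa$. A \textbf{join} of two path covers of disjoint sets is a path cover of the union that is obtained by adding arcs from last vertices to first vertices.

\begin{algorithm}[t]
\caption{Reoptimizing from the old tour $T$}\label{alg:main}
\begin{algorithmic}
\State \textbf{Input:} $(V,d)$, $(V',d')$, $U$, $T$, $\eps$
\For{each state $(W,I)$, in order of increasing $|W|$}
  \State $F(W,I)\gets\Repair(T[W],I)$
  \For{all states $(W_1,I_1)$ and $(W_2,I_2)$ such that $W_1,W_2$ partition $W$}
    \For{each join $Q$ of $F(W_1,I_1)$ and $F(W_2,I_2)$ with $\Ends(Q)=I$}
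      \State \textbf{if} $d(Q)<d(F(W,I))$ \textbf{then} $F(W,I)\gets Q$
    \EndFor
  \EndFor
\EndFor
\For{each state $(U,I)$ with $|I|\le k$}
  \State Form a tour from each cyclic order of the paths of $F(U,I)$ and the vertices of $V'\setminus U$
\EndFor
\State \textbf{Output:} the tour formed that is cheapest under $d'$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm analysis}

\noindent\textbf{Validity and running time\quad}
Each $F(W,I)$ is a path cover of $W$ with interface $I$, so the output is a tour of $V'$. A set $W$ is determined by the first and last vertices of the paths of $T[W]$, so there are $n^{O(\kappa)}$ states. They are easy to list: a nonempty set of vertex-disjoint pairs in $W$ is an interface exactly when some pair has $s\ne t$ or the pairs cover $W$. Two entries have $n^{O(\kappa)}$ joins, and the last step forms $n^{O(k)}$ tours. The total number of operations is $n^{O(\kappa)}$, and $\kappa=k^{O(1)}2^{O(1/\eps)}$.

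\medskip
\noindent\textbf{Cost of the output\quad}
An optimal tour can be far from optimal on an individual subset. The next lemma shows that, summed over the leaves of a hierarchy, its pieces are still about as cheap as those of $P$.

\begin{lemma}\label{lem:exchange}
Let $\mathcal D$ be the set of leaves of a hierarchy of width at most $\kappa$, and let $R=\sum_{D\in\mathcal D}q(D)\,\diam(D)$. The output of Algorithm~\ref{alg:main} costs at most $\OPT'+\Delta+2R$.
\end{lemma}
\begin{proof}
For $D\in\mathcal D$, put $g(D)=d(T[D])-d(P[D])$. For each set $S$ in the hierarchy, $(S,\Ends(P[S]))$ is a state because $q(S)\le\kappa$. We claim that its entry costs at most
\[
d(P[S])+\sum_{D\in\mathcal D,\ D\subseteq S}\big(g(D)+q(D)\,\diam(D)\big).
\]
For a leaf, this is Lemma~\ref{lem:repair}. Suppose $S$ has children $S_1$ and $S_2$. Take their entries for the interfaces of $P[S_1]$ and $P[S_2]$, and add the arcs of $P$ between $S_1$ and $S_2$. This is a join with the interface of $P[S]$, so the claim follows by induction.

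The last step of the algorithm considers the cyclic order used by $P$. The output therefore costs at most $\OPT'+\sum_D g(D)+R$.

Now make the opposite exchange. In $T$, replace each $T[D]$ by $\Repair(P[D],\Ends(T[D]))$. The result is a tour of the \emph{old} instance, so
\[
\OPT\le d(T)-\sum_D g(D)+R .
\]
Hence $\sum_D g(D)\le\Delta+R$.
\end{proof}

It remains to find a hierarchy with small $R$. We bound $R$ in terms of the length of $H$ and its total detour,
\[
L=d(H),\qquad Z=\sum_{Q}\big(d(Q)-d(s_Q,t_Q)\big).
\]
Here $Q$ ranges over the at most $2k$ paths of $T[U]$ and $P[U]$, and $s_Q,t_Q$ are the first and last vertices of $Q$. We prove the following in Section~\ref{sec:decomp}.

\begin{thm}\label{thm:decomp}
For all positive integers $J$ and $\beta$, there is a hierarchy of width at most $25(2k+2\beta^2)^2$ whose leaves satisfy
\[
\sum_D q(D)\,\diam(D)\le\frac4J\Big(Z+\frac{8ke^JL}{\beta}\Big).
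\]
\end{thm}

The old tour can cost far more than $\OPT'$, for instance when a remote vertex is deleted. Its part inside $U$ cannot, unless $\Delta$ is large.

\begin{lemma}\label{lem:LZ}
Let $\Lambda=\OPT'+\Delta$. Then $Z\le4\Lambda$ and $L\le5k\Lambda$.
\end{lemma}
\begin{proof}
Shortcutting $P$ shows that $\diam(U)\le\OPT'$ and gives a single path $Q$ that covers $U$ at cost at most $\OPT'$. Let $I=\Ends(T[U])$. Replacing $T[U]$ by $\Repair(Q,I)$ gives a tour of the old instance, which costs at least $\OPT$. By Lemma~\ref{lem:repair},
\[
d(T[U])-\sum_{(s,t)\in I}d(s,t)\le\Delta+d(Q)+2\,\diam(U)\le\Delta+3\,\OPT'.
\]
Since $d(P[U])\le\OPT'$ and $|I|\le k$, we get $Z\le\Delta+4\,\OPT'$ and $L\le\Delta+(k+4)\OPT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bounded the running time above. Apply Theorem~\ref{thm:decomp} with the parameters in \eqref{eq:param}. By Lemma~\ref{lem:LZ}, $8ke^JL/\beta\le\Lambda$. So there is a hierarchy of width at most $\kappa$ with $R\le20\Lambda/J\le\eps\Lambda/2$. By Lemma~\ref{lem:exchange}, the output costs at most $(1+\eps)\Lambda$.
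\end{proof}

\subsection{Reoptimizing superstrings}

We use the standard reduction to ATSP.

\begin{proof}[Proof of Corollary~\ref{cor:scs}]
For strings $x$ and $y$, let $d(x,y)$ be the least number of letters that must be appended to $x$ so that the result ends with $y$. This satisfies the triangle inequality and is computable in polynomial time. Take as vertices the members of $\Sigma$ and the empty string.

A tour, read from the empty string, spells a superstring whose length is the cost of the tour. Conversely, fix one occurrence of each member in a superstring. Because $\Sigma$ is substring-free, these occurrences start and end in the same order. If $y$ directly follows $x$ in that order, then $y$ ends at least $d(x,y)$ positions after $x$ does. So the order gives a tour whose cost is at most the length of the superstring.

A shortest superstring of $\Sigma$ therefore gives an optimal old tour. The same reduction applies to $\Sigma'$, and the two instances agree on their common vertices. The claim follows from Theorem~\ref{thm:main}.
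\end{proof}

\section{Cheaper Repairs via Cluster Growing}\label{sec:decomp}

We prove Theorem~\ref{thm:decomp} in three steps, none of which the algorithm has to perform. First, we split $U$ into \emph{cores} of small total diameter. This is not enough, because making the diameters smaller also makes the factors $q$ larger. Second, we grow clusters around the cores until the sum of the products $q\cdot\diam$ is small. Third, we arrange the clusters into a hierarchy of small width. Throughout, $K=2k+2\beta^2$.

\subsection{Cores of small diameter}

\begin{lemma}\label{lem:cores}
There is a hierarchy $\mathcal H$ of width at most $K$ whose leaves have total diameter at most $2L/\beta$.
\end{lemma}
\begin{proof}
Start with the single set $U$ and work in rounds. A round begins with free splits: while some leaf can be partitioned into nonempty sets $X,Y$ with $h(X,Y)=0$, split it that way. By \eqref{eq:cut}, the width does not grow. If the leaves now have total diameter at most $2L/\beta$, stop.

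Otherwise, process every leaf $W$ of positive diameter as follows. Choose $z,z'\in W$ with $d(z,z')=\diam(W)$. For $0\le r<\diam(W)$, let
\[
X_r=\{v\in W: d(z,v)\le r\},\qquad f(r)=h(X_r,W\setminus X_r).
\]
The set $X_r$ contains $z$ but not $z'$. No free split remains, so $f(r)\ge1$. An arc $(u,v)$ is counted by $f(r)$ only for $d(z,u)\le r<d(z,v)$, an interval of length at most $d(u,v)$. Therefore $\int f(r)\,dr\le d(H[W])$, where $H[W]$ is the set of arcs of $H$ inside $W$. Call $r$ \emph{narrow} if $f(r)\le\beta$. The narrow values have measure at least $\diam(W)-d(H[W])/\beta$.

Let $Y_1\subset\dots\subset Y_m$ be the distinct sets $X_r$ with $r$ narrow, and let $Y_{m+1}=W$. For $i=m,\dots,1$, split $Y_{i+1}$ into $Y_i$ and $Y_{i+1}\setminus Y_i$. By \eqref{eq:cut}, $q(Y_i)\le q(W)+\beta$. Applying \eqref{eq:cut} again gives $q(Y_{i+1}\setminus Y_i)\le q(W)+2\beta$. So a round raises the width by at most $2\beta$.

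Every arc counted at a narrow value now joins two different leaves. Since $f\ge1$, the total length of these arcs is at least the measure of the narrow values. Summing over $W$, the round reduces the length of $H$ inside the leaves by more than $2L/\beta-L/\beta=L/\beta$. That length starts at $L$, so fewer than $\beta$ rounds end without stopping. The final width is at most $q(U)+2\beta^2\le K$.
\end{proof}

We call the leaves of $\mathcal H$ \textbf{cores}. For a union of cores $S$, let $\mu(S)$ be the sum of their diameters, so that $\mu(U)\le2L/\beta$. Let $G$ be $H$ together with an \emph{auxiliary} arc $(u,v)$ for each ordered pair of distinct vertices in the same core.

\subsection{Growing the cores}

We define lengths $\ell_\tau$ on the arcs of $G$ for times $\tau\in[0,J]$. At time $0$, an arc $(u,v)$ of $H$ has length $d(u,v)$, and an auxiliary arc has length $0$. Single arcs may become negative later, but closed walks will not.

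Call two vertices equivalent if they are equal or lie on a common closed walk of length $0$. This is an equivalence relation, since two closed walks that share a vertex can be spliced. Its classes are the \textbf{clusters}. Every cluster is a union of cores, and a closed walk of length $0$ lies inside one cluster.

The process runs in phases, starting at $\tau_0=0$. At time $\tau_i$, compute the clusters and keep them fixed. Then, for each cluster $C$, decrease the length of every arc of $G$ that leaves $C$ at rate $e^\tau\mu(C)$. The phase ends at the first time $\tau_{i+1}$ at which a simple cycle that is not inside a cluster reaches length $0$, or at time $J$.

Such cycles have positive length at time $\tau_i$, and arcs inside a cluster do not change. It follows that no closed walk ever has negative length and that clusters only merge. In particular, there are finitely many phases.

The following lemma says that a walk loses little length, no matter how often it enters and leaves the clusters.

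\begin{lemma}\label{lem:walk}
Let $S$ be a union of clusters at time $\tau$, and let $Q$ be a walk in $G$ from $u$ to $v$ inside $S$. Then
\[
d(u,v)\le\ell_\tau(Q)+e^\tau\mu(S).
\]
\end{lemma}
\begin{proof}
At time $0$ all lengths are nonnegative. We may therefore replace the part of $Q$ between its first and last visits to a core by at most one auxiliary arc. Doing this along the walk leaves at most one auxiliary arc per core. The distance between the ends of that arc is at most the diameter of the core, so the claim follows from the triangle inequality.

Now assume the claim at time $\tau_i$, and let $\tau\in(\tau_i,\tau_{i+1}]$. In the rest of the proof, clusters are those of time $\tau_i$. The set $S$ is a union of such clusters.

Let $C$ be the cluster of $u$, let $x$ be the last vertex of $Q$ in $C$, and let $Q_0$ be the part of $Q$ up to that visit. If $x=u$, then $Q_0$ is closed, and deleting it does not increase the length. Otherwise $C$ contains walks $Q_1$ from $u$ to $x$ and $Q_2$ from $x$ to $u$ with
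\[
\ell_\tau(Q_1)+\ell_\tau(Q_2)=0\le\ell_\tau(Q_0)+\ell_\tau(Q_2).
\]
So replacing $Q_0$ by $Q_1$ does not increase the length either. Repeat this from the vertex that follows $x$.

We obtain a walk $Q'$ from $u$ to $v$ inside $S$ that leaves each cluster at most once and has $\ell_\tau(Q')\le\ell_\tau(Q)$. Between times $\tau_i$ and $\tau$, its length fell by at most $(e^\tau-e^{\tau_i})\mu(S)$. Hence
\[
d(u,v)\le\ell_{\tau_i}(Q')+e^{\tau_i}\mu(S)\le\ell_\tau(Q')+e^\tau\mu(S)\le\ell_\tau(Q)+e^\tau\mu(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:grow}
At some time, the set $\mathcal C$ of clusters satisfies
\[
\sum_{C\in\mathcal C}q(C)\,\diam(C)\le\frac2J\big(Z+4ke^J\mu(U)\big).
\]
\end{lemma}
\begin{proof}
Let $\mathcal C_\tau$ be the set of clusters at time $\tau$. Two distinct vertices $u,v$ of $C\in\mathcal C_\tau$ lie on a closed walk of length $0$ inside $C$. Applying Lemma~\ref{lem:walk} to its two parts gives $d(u,v)+d(v,u)\le2e^\tau\mu(C)$. So
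\begin{equation}\label{eq:diam}
\diam(C)\le2e^\tau\mu(C).
\end{equation}

Let $Q$ be a path of $T[U]$ or $P[U]$, and let $x_Q(C)$ be the number of its arcs that leave $C$. By the definition of the process and by Lemma~\ref{lem:walk} with $S=U$,
\[
\int_0^J\sum_{C\in\mathcal C_\tau}e^\tau\mu(C)\,x_Q(C)\,d\tau=d(Q)-\ell_J(Q)\le d(Q)-d(s_Q,t_Q)+e^J\mu(U).
\]
The path $Q$ has at most $x_Q(C)+1$ pieces in $C$, so $q(C)\le2k+\sum_Qx_Q(C)$. Sum the display over the at most $2k$ paths, and use $\int_0^Je^\tau\mu(U)\,d\tau\le e^J\mu(U)$ for the term $2k$. This gives
\[
\int_0^J\sum_{C\in\mathcal C_\tau}e^\tau\mu(C)\,q(C)\,d\tau\le Z+4ke^J\mu(U).
\]
Choose a time at which the integrand is at most its average, and apply \eqref{eq:diam}.
\end{proof}

\subsection{Restoring small width}

The clusters may have large values of $q$, and they may cut across the sets of $\mathcal H$. Both problems can be fixed at the cost of a factor $2$ in the error.

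\begin{lemma}\label{lem:blocks}
Every union of cores $C$ can be partitioned into unions of cores $D$, called \textbf{blocks}, such that each block is weakly connected in $G$, each block has $q(D)\le12K$, and $\sum_Dq(D)\le2q(C)$.
\end{lemma}
\begin{proof}
Suppose that a current part $X$, initially $C$, has $q(X)>12K$. Let the weight of $S\in\mathcal H$ be the number of arcs of the two tours that leave $X$ from a vertex of $S$. The root has weight $q(X)$, and each core has weight at most $K$. Descend from the root, always to a heavier child, until the weight is at most $2q(X)/3$. The set $S$ reached has weight at least $q(X)/3$.

Split $X$ into $X_1=X\cap S$ and $X_2=X\setminus S$. Both have $q(X_i)\ge q(X)/3>4K$. Every arc between them enters or leaves $S$, so \eqref{eq:sum} gives $q(X_1)+q(X_2)\le q(X)+2K$. Thus the sum of $q-2K$ over the parts does not increase.

Repeat until all parts have $q\le12K$. If any split took place, then every part has $q>4K$, and hence $q\le2(q-2K)$. In either case the values of $q$ sum to at most $2q(C)$.

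Finally, replace each part by the weakly connected components of the subgraph of $G$ that it induces. The auxiliary arcs keep each core in one component. By \eqref{eq:sum}, the values of $q$ on the components add up to the value on the part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Take the clusters from Lemma~\ref{lem:grow} and partition each into blocks by Lemma~\ref{lem:blocks}. The diameter of a block is at most that of its cluster. Since $\mu(U)\le2L/\beta$, the blocks satisfy the inequality in the theorem. It remains to make them the leaves of a hierarchy of width at most $25K^2$.

Choose one representative vertex in each block. For $S\in\mathcal H$, let $S^*$ be the union of the blocks whose representatives lie in $S$. This map preserves disjoint unions, and $U^*=U$. It sends each core to a single block or to the empty set. After we discard empty sets and duplicates, the sets $S^*$ form a hierarchy whose leaves are the blocks.

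Say that a block \emph{straddles} $S$ if it meets both $S$ and $U\setminus S$. Such a block is weakly connected, so it contains an arc of $G$ that enters or leaves $S$. That arc is not auxiliary, because $S$ is a union of cores. Hence at most $2q(S)\le2K$ blocks straddle $S$.

The sets $S$ and $S^*$ agree outside these blocks. So every arc of the two tours that leaves $S^*$ does one of three things: it leaves $S$, it leaves a straddling block inside $S^*$, or it enters a straddling block outside $S^*$. Therefore $q(S^*)\le K+2K\cdot12K\le25K^2$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. In our instance, one modification starts a cascade of implications down a binary tree, and the leaves of the tree switch on the clauses of a formula. Stopping the cascade at any level costs about as much as the whole level. There are only logarithmically many levels, and this gives the gap.

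\begin{proposition}[\citealp{Fei98}]\label{prop:feige}
There is a constant $\gamma\in(0,1)$ for which the following is NP-hard. Given a formula $\varphi$ in which each clause has three distinct variables and each variable occurs in five clauses, distinguish the case that $\varphi$ is satisfiable from the case that every assignment violates at least a $\gamma$ fraction of its clauses.
\end{proposition}

\noindent\textbf{The formula\quad}
Let $\varphi$ have clauses $C_1,\dots,C_N$, and let $p$ be the smallest power of two with $p\ge N$. Take a complete binary tree with leaves $1,\dots,p$ and root $o$, and add a variable $y_\nu$ for each node $\nu$. Form a new formula with the following clauses:
\begin{itemize}
\item $(\neg y_\nu\vee y_{\nu'})$ for each node $\nu$ and each child $\nu'$ of $\nu$;
\item $(\neg y_j\vee C_j)$ for each leaf $j\le N$;
\item the two unit clauses $(y_o)$ and $(\neg y_o)$.
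\end{itemize}
The weight of $y_\nu$ is the number of leaves in the subtree of $\nu$, and each variable of $\varphi$ has weight $1$. Every variable occurs at most five times. Setting all $y_\nu$ to false satisfies every clause except $(y_o)$. If $\varphi$ is satisfiable, then a satisfying assignment with all $y_\nu$ set to true satisfies every clause except $(\neg y_o)$.

\medskip
\noindent\textbf{Graph construction\quad}
We build a digraph $\Gamma$ from the textbook gadget for Hamiltonian paths \citep{Sip12}. A variable with $m$ occurrences gets a \emph{row} of vertices
\[
z,\ s_0,\ a_1,\ b_1,\ s_1,\ \dots,\ a_m,\ b_m,\ s_m,\ z',
\]
with arcs in both directions between consecutive vertices. Arrange the rows in a cycle. Between each row and the next, add a hub vertex with arcs from both ends of the first row and arcs to both ends of the second. Each clause gets a vertex. If the $j$-th occurrence of a variable is in the clause with vertex $x$, add the arcs $a_j\to x\to b_j$ if the occurrence is positive, and $b_j\to x\to a_j$ if it is negative.

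Let $v$ and $\bar v$ be the vertices of $(y_o)$ and $(\neg y_o)$. Define vertex weights $w$ as follows. A row vertex has the weight of its variable, $v$ has weight $p$, and all other vertices have weight $1$.

An arc of $\Gamma$ into $u$ costs $w(u)$. Every other arc into $u$ is also available, at cost $w(u)+p$. Let $d$ be the resulting shortest-path distances. Then
\begin{equation}\label{eq:range}
w(u)\le d(u',u)\le w(u)+p\qquad\text{for all }u'\ne u.
\end{equation}

We use three restrictions of $d$. The instance $\mathcal I_2$ has all the vertices, $\mathcal I_1$ omits $\bar v$, and $\mathcal I_0$ omits both $v$ and $\bar v$. The \textbf{excess} of a tour is its cost minus the total weight of the vertices in its instance. By \eqref{eq:range}, the excess is nonnegative.

An assignment gives a tour of excess $0$ in any of these instances whose clauses it satisfies. The tour crosses true rows from left to right and false rows from right to left, and it visits each clause vertex by a detour from a satisfying literal. The next lemma is an approximate converse.

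\begin{lemma}\label{lem:sound}
Every tour of $\mathcal I_2$ has excess at least $p$. If a tour of $\mathcal I_1$ has excess $E<p$, then some assignment violates at most $5E$ clauses of $\varphi$.
\end{lemma}
\begin{proof}
Consider a tour of either instance with excess $E<p$. Each of its steps is realized by a walk in $\Gamma$. So the tour expands to a closed walk in $\Gamma$ that visits every vertex of the instance, and whose repeated visits have total weight at most $E$. Call a variable \emph{clean} if the walk visits every vertex of its row exactly once. The unclean variables have total weight at most $E$. In particular, $y_o$ is clean.

Fix a clean row. The walk cannot use both arcs between two consecutive vertices of the row, since it would then consist of those two arcs alone. So it crosses each $s_j$ either from left to right or from right to left. Suppose it crosses $s_{j-1}$ and $s_j$ in opposite directions. There are two cases.
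\begin{itemize}
\item The walk uses $s_{j-1}\to a_j$ and $s_j\to b_j$. One of $a_j,b_j$ has no arc to a clause vertex. From it, the walk can neither go back nor enter the other one a second time.
\item The walk uses $a_j\to s_{j-1}$ and $b_j\to s_j$. One of $a_j,b_j$ has no arc from a clause vertex. It cannot be entered from the adjacent vertex $s_{j-1}$ or $s_j$, and the only exit from the other one is already used.
\end{itemize}
Both cases are impossible, so all the $s_j$ are crossed in the same direction. Set the variable to true if that direction is left to right, and to false otherwise. Set unclean variables arbitrarily.

In a true row, the walk leaves each $b_j$ for $s_j$. In a false row, it leaves each $a_j$ for $s_{j-1}$. So a clause that is entered from a clean row is satisfied. In particular, every clause of the instance whose variables are all clean is satisfied.

In $\mathcal I_2$, this would satisfy both $(y_o)$ and $(\neg y_o)$, a contradiction. In $\mathcal I_1$, it makes $y_o$ true, and then it makes $y_j$ true for every leaf $j$ whose path from the root is clean. So $C_j$ can be violated only if that path or $C_j$ itself contains an unclean variable. An unclean $y_\nu$ affects at most as many clauses as its weight, and an unclean variable of $\varphi$ affects five. At most $5E$ clauses are violated.
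\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The new instance is always $\mathcal I_1$. It has $\Theta(p)$ vertices. Each level of the tree contributes weight $O(p)$, so the total weight is $O(p\log p)$. If $\varphi$ is satisfiable, there is a tour of excess $0$. In the other case of Proposition~\ref{prop:feige}, Lemma~\ref{lem:sound} shows that every tour has excess at least $\gamma N/5\ge\gamma p/10$. The two cases therefore differ by a factor $1+\Omega(1/\log n)$.

It remains to give, for each modification, an old instance with a known optimal tour. Let $T_0$ be the tour of $\mathcal I_0$ of excess $0$ that comes from setting all variables to false. Let $s,a,b$ be the vertices $s_{j-1},a_j,b_j$ of the row of $y_o$ that belong to the clause $(y_o)$. The tour $T_0$ visits $b,a,s$ consecutively. Let $T_1$ be the tour of $\mathcal I_1$ that inserts $v$ between $a$ and $s$.

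The only arc of $\Gamma$ out of $v$ goes to $b$, which has weight $p$. Hence
\begin{equation}\label{eq:outv}
d(v,u)=w(u)+p\qquad\text{for all }u\notin\{v,b\},
\end{equation}
and $T_1$ has excess exactly $p$.

\emph{Inserting a vertex.} The old instance is $\mathcal I_0$, where $T_0$ is optimal.

\emph{Deleting a vertex.} The old instance is $\mathcal I_2$. Adding the detour through $\bar v$ to $T_1$ gives a tour of excess $p$, which is optimal by Lemma~\ref{lem:sound}.

\emph{Increasing a distance.} The old instance is $\mathcal I_1$ with $d(v,s)$ lowered to $w(s)$. The bounds \eqref{eq:range} still hold. They imply every triangle inequality whose middle vertex has weight $p$. Only inequalities with middle vertex $v$ or $s$ could have been broken, so the old instance is metric. In it, $T_1$ has excess $0$ and is optimal.

\emph{Decreasing a distance.} The old instance is $\mathcal I_1$ with $d(v,b)$ raised to $w(b)+p$. It is metric, because $d(v,u)+d(u,b)\ge p+w(b)$ for all $u\notin\{v,b\}$ by \eqref{eq:range} and \eqref{eq:outv}. Every tour now has excess at least $p$, since it must leave $v$. So $T_1$ is optimal.

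This proves NP-hardness. Finally, run a scheme that takes time $n^{2^{o(1/\eps)}}$ with $\eps=c/\log n$. It separates the two cases in time $2^{n^{o(1)}}$. All the reductions are polynomial, so the same type of bound would hold for 3SAT.
\end{proof}

\section{Conclusion}

We show that one optimal tour is enough to solve every nearby ATSP instance to any fixed accuracy in polynomial time, and that the same holds for shortest common superstring. For ATSP, the best exponent of $n$ is $2^{\Theta(1/\eps)}$, assuming that 3SAT has no $2^{n^{o(1)}}$-time algorithm.

Several questions remain. Our lower bound does not exclude a scheme that runs in time $2^{2^{O(1/\eps)}}\cdot n^{O(1)}$, and we do not know whether one exists for ATSP. We have not optimized the dependence on $k$. It would also be interesting to find a similar exchange argument for routing problems with vehicle capacities or latency objectives, where a piece of a tour is not described by its endpoints alone.

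\end{document}
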